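\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\law}{law}
\newcommand{\refitem}{\par\smallskip\noindent}
\allowdisplaybreaks

\begin{document}

\title{A dimension-free Falmagne theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Falmagne's theorem characterizes random utility maximization by the Block--Marschak inequalities, whose order grows with the number of alternatives. We prove that a bounded number of orders is enough for an approximate representation. Suppose that the inequalities of order at most $k$ hold, and that alternatives enter the menu independently with arbitrary probabilities. Then choices are on average within total variation distance $O(k^{-1/4}\log^3k)$ of a random utility model. The bound depends neither on the number of alternatives nor on the size of the menus, and it is stable under violations of the inequalities. Moreover, a single random utility model fits menus of every size, with an average error that vanishes as $k$ grows. The error cannot decay faster than $1/k$, and no such result holds menu by menu. The same method shows that the distance of incomplete data to the model can be read off small random sets of alternatives.
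\end{abstract}

\section{Introduction}

Block and Marschak (1960) asked which choice probabilities can be generated by a population of utility maximizers, and found a hierarchy of necessary conditions. Those of order one say that adding an alternative to a menu cannot raise the probability of choosing another one. Those of order two say that the loss is smaller when a further rival is already present, and so on. Falmagne (1978) proved that the whole hierarchy, which for $n$ alternatives runs up to order $n-1$, is also sufficient.\footnote{See also Barber\'a and Pattanaik (1986), and Fiorini (2004) for a proof by network flows.} McFadden and Richter (1990) gave a second characterization, which can be read as the absence of arbitrage.

Nascimento (2024) made the second characterization quantitative: choice probabilities are close to a random utility model exactly when the gains from arbitrage with normalized stakes are small. That condition ranges over all bets. The paper closes by asking whether relaxed Block--Marschak inequalities can play the same role, and notes that the theorem of Hoffman (1952) gives an error bound with some constant. Hoffman's bound uses inequalities of every order, and we will see that its constant is of order $2^n$. It therefore leaves the basic question open. In a large universe of alternatives, must behavior that passes the simple tests of stochastic rationality, or nearly passes them, be close to random utility maximization?

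We show that it must. Let each alternative be available independently, with a probability of its own, and measure the distance between two stochastic choice functions by the expected total variation distance between their choices. Our main result says that, for every $k\ge2$, the distance to the random utility model is at most
\begin{align}\label{eq:intro}
C\,\frac{(\log k)^3}{k^{1/4}}\;+\;C\,k^3\times\big(\text{expected violation of the inequalities of order at most }k\big).
\end{align}
The constant $C$ is absolute. Thus the number of orders needed for a given accuracy is the same for a hundred alternatives as for a million, and the same for pairs as for menus containing half of the universe. The first term in (\ref{eq:intro}) cannot be made $o(1/k)$. Averaging over menus is also essential: to control the worst menu one needs a number of orders proportional to $n$.

We give three applications. First, if the inequalities of order at most $k$ hold, then one random utility model is close to the data, on average, among the menus of each size. Second, for the $\ell_1$ distance used by Nascimento (2024) we find an explicit scaling of the Block--Marschak polynomials that bounds the error, as conjectured there. Third, for data on an arbitrary family of menus, we show that the distance to the model is approximately the average distance on a small random set of alternatives.

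The closest work on the truncated hierarchy that we know is McClellon (2015). It represents regular choice rules by capacities on rankings and relates the higher inequalities to the degree of monotonicity of the capacity, rather than to the distance from the additive model. Turansick (2025) and Chang et al.\ (2026) test the model, or project on it, with formulations of size exponential in $n$. Chierichetti et al.\ (2023) give an approximation algorithm for fitting it to menus of a fixed size. Chambers and Echenique (2025) prove that approximate axioms yield nearby representations in other parts of decision theory.

Our proof borrows the idea of conditioning on a sample and then rounding independently from Barak et al.\ (2011) and Raghavendra and Tan (2012). Yoshida and Zhou (2014) and Manurangsi and Raghavendra (2017) apply it to dense constraint satisfaction problems. The third application is akin to the sampling theorems for such problems of Alon et al.\ (2003) and Bernasconi et al.\ (2026). These results do not give (\ref{eq:intro}). Their parameters grow with the arity of the constraints, which here is the size of the menu. In addition, the rounding results start from mutually consistent local distributions, and the Block--Marschak inequalities do not directly supply consistent distributions on rankings.

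Section \ref{sec:setting} fixes the notation. Section \ref{sec:general} states the main theorem and its limits, Section \ref{sec:applications} contains the applications, and Section \ref{sec:conclusion} lists what remains open. The proofs are in Appendix~A.

\section{Setting}\label{sec:setting}

Let $X$ be a set of $n$ alternatives. Its subsets are called menus. A \emph{stochastic choice function} $P$ assigns to each nonempty menu $A$ a probability distribution $P(\cdot,A)$ on $A$. It is a \emph{random utility model}, or RUM, if there is a random strict ranking of $X$ such that $P(x,A)$ is the probability that $x$ is the best element of $A$. We write $R+z$ and $R-z$ for $R\cup\{z\}$ and $R\setminus\{z\}$, and $t^{\pm}=\max\{\pm t,0\}$. The total variation distance $\TV$ between two probability measures is half of their $\ell_1$ distance. The letter $C$ denotes absolute constants, which may change from line to line.

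For $x\in R\subseteq X$ and $U\subseteq R-x$, the \emph{Block--Marschak polynomial}
\begin{align}\label{eq:BM}
q_R(x,U)=\sum_{V\subseteq U}(-1)^{|V|}\,P\big(x,(R\setminus U)\cup V\big)
\end{align}
has \emph{order} $|U|$. In a RUM it is the probability that $U$ is exactly the set of members of $R$ ranked above $x$. Falmagne's theorem says that $P$ is a RUM if, and only if, $q_X\ge0$.

\begin{definition}
The stochastic choice function $P$ is $k$-regular if all of its Block--Marschak polynomials of order at most $k$ are nonnegative.
\end{definition}

The case $k=1$ is the usual regularity axiom. We measure failures of $k$-regularity at the menu $R$ by
\[
v_k(R)=\sum_{x\in R}\ \sum_{U\subseteq R-x,\ |U|\le k}q_R(x,U)^- .
\]
To interpret this quantity, view $P(x,A)$ as the price of a ticket that pays one when $x$ is the best element of $A$. Then (\ref{eq:BM}) is the price of a portfolio that pays zero or one under every ranking. So $v_k(R)$ is a sure gain, obtained by buying one unit of each such portfolio of order at most $k$ that has a negative price.

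Given $a\in[0,1]^X$, let $A$ be the random menu that contains each $x$ independently with probability $a_x$. Put
\[
d_a(P,Q)=\E\,\TV\big(P(\cdot,A),Q(\cdot,A)\big),\qquad d_a(P)=\min\{d_a(P,Q):Q\text{ is a RUM}\},
\]
where the empty menu contributes zero. If $a_x=1/2$ for all $x$, then $2^{n+1}d_a(P,Q)$ is the distance $\|P-Q\|_1=\sum_A\sum_{x\in A}|P(x,A)-Q(x,A)|$ of Nascimento (2024). If $a_x=s/n$, menus have about $s$ elements. Unequal probabilities describe, for instance, products that are out of stock at different rates. By the minimax theorem, $d_a(P)$ is the largest gain from arbitrage when the stakes on each menu lie between zero and the probability of that menu.

Finally, let $A_t$ contain each $x$ independently with probability $1-(1-a_x)^t$. For an integer $t$ this is the union of $t$ independent copies of $A$. The \emph{expected violation of order $k$} is
\[
V_k(P,a)=\max_{1\le t\le k}\E\,v_k(A_t).
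\]
It vanishes for every $a$ when $P$ is $k$-regular.

\section{The general result}\label{sec:general}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every finite set $X$, every stochastic choice function $P$ on $X$, every $a\in[0,1]^X$ and every integer $k\ge2$,
\[
d_a(P)\le C\,\frac{(\log k)^3}{k^{1/4}}+C\,k^3\,V_k(P,a).
\]
\end{theorem}

In particular, up to logarithmic factors, the first $\epsilon^{-4}$ orders of the hierarchy guarantee a RUM within distance $\epsilon$. In the language of arbitrage, a bound on the gains from simple portfolios bounds the gains from all portfolios, however complex, at a rate that does not involve the size of the market.

Here is the idea of the proof. Pool many independent menus into a set $R$. The inequalities of order at most $k$ produce a random ranking of the best $k$ members of $R$, but the rankings obtained for different sets $R$ need not fit together. We reveal the ranks in a few of the pooled menus. Then we let every alternative in $X$ draw a rank independently from its conditional distribution, which defines a RUM.

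Two errors have to be controlled. The obvious bounds for both grow with the size $s$ of the menus, because naming an alternative takes about $\log s$ bits. The first error is that ranks within a menu are correlated. We control it by observing that the choice depends on the losers only through their ranks, which have small entropy. The second is that the revealed ranks may depend on the rest of $R$. Here the inequalities are used again. They imply that the \emph{set} of the best alternatives in the revealed menus is almost independent of the rest of $R$, so that only the ranks within this set can carry information.

The next proposition shows that the error must decay polynomially, and that some restriction on the distribution of menus is needed.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] For every $k\ge1$ and all sufficiently large $n$ there is a $k$-regular $P$ with $d_a(P)\ge1/(75k)$ when $a_x=2/n$ for all $x$.
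\item[(ii)] There is $c>0$ such that, for every sufficiently large odd $n$, some $\lfloor cn\rfloor$-regular $P$ has the following property. For every RUM $Q$ there is a menu $A$ with at most four elements such that $\TV(P(\cdot,A),Q(\cdot,A))\ge1/100$.
\end{enumerate}
\end{proposition}

\section{Applications}\label{sec:applications}

\subsection{One model for menus of every size}

The RUM in Theorem \ref{thm:main} depends on $a$. A model fitted to pairs could thus be useless for long menus. The next theorem shows that all sizes can be fitted at once.

\begin{theorem}\label{thm:sizes}
There is an absolute constant $C$ such that, if $P$ is $k$-regular with $k\ge3$, then some RUM $Q$ satisfies
\[
\binom ns^{-1}\sum_{|A|=s}\TV\big(P(\cdot,A),Q(\cdot,A)\big)\le C\,\frac{\log\log k}{\log k}\qquad\text{for all }s=1,\dots,n.
\]
\end{theorem}

The same $Q$ therefore works for every distribution of menus that treats the alternatives symmetrically.

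\subsection{The $\ell_1$ distance}

When all menus are equally likely, only the first few positions of a ranking matter. An elementary argument then gives explicit constants and a faster rate.

\begin{proposition}\label{prop:l1}
Let $\epsilon(P)$ be the minimum of $\|P-Q\|_1$ over all RUMs $Q$.
\begin{enumerate}
\item[(i)] We have $\epsilon(P)\le2\sum_{x}\sum_{U\subseteq X-x}2^{\,n-|U|}\,q_X(x,U)^-$.
\item[(ii)] If $P$ is $k$-regular, then $\epsilon(P)\le2^{\,n+1-k}$.
\item[(iii)] For $n\ge3$, the least constant $H_n$ such that $\epsilon(P)\le H_n\sum_{x,U}q_X(x,U)^-$ for all $P$ satisfies $2^n/C\le H_n\le2^n$.
\end{enumerate}
\end{proposition}

Part (i) gives the scaled inequalities conjectured by Nascimento (2024): a violation loses half of its weight with each additional order. Part (iii) determines the order of the Hoffman constant that appears in that paper.

\subsection{Incomplete data}

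Suppose that $P$ is observed only on a family $\D$ of nonempty menus, so that the polynomials (\ref{eq:BM}) may be unavailable. Define $d_a^{\D}(P)$ as before, with menus outside $\D$ contributing zero. Let $R$ be the union of $T$ independent random menus, of which $A$ is the first. The \emph{local distance}
\[
d^{\D}_{a,T}(P)=\E\Big[\min_{Q}\ \E\big[\mathbf 1_{\{A\in\D\}}\TV\big(P(\cdot,A),Q(\cdot,A)\big)\ \big|\ R\big]\Big]
\]
is obtained by fitting a separate RUM $Q$ to each realization of $R$.

\begin{theorem}\label{thm:local}
Let $s=\sum_xa_x$ be the expected size of a menu. For every $\D$, every $P$ and every $T\ge2$,
\[
d^{\D}_{a,T}(P)\le d_a^{\D}(P)\le d^{\D}_{a,T}(P)+C(\log T)^2\Big(\frac{\log(s+2)}{T}\Big)^{1/4},
\]
where $C$ is an absolute constant.
\end{theorem}

This bound is two-sided. For a fixed accuracy, the distance to the model is determined by random sets of roughly $s\log s$ alternatives, whatever the value of $n$. For instance, let $\D$ consist of the pairs and let $a_x=2/n$. Then the average distance of binary choice probabilities to the RUMs is determined within $\epsilon$ by random sets of about $\epsilon^{-4}$ alternatives, up to logarithmic factors.

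Unlike Theorem \ref{thm:main}, this result depends on $s$. The following example shows that it has to, so Theorem \ref{thm:main} is not merely a statement about local rationalizability.

\begin{example}
Fix $T$, and let all nonempty menus be observed. Let $X=D\cup\Y$, where $|D|=d$ and $\Y$ is the set of subsets of $D$. Members of $D$ are available with probability $10/d$, and members of $\Y$ with probability $s'2^{-d}$. We let $d\to\infty$ and then $s'\to\infty$. Facing $A$, the individual draws $y$ uniformly from $A\cap\Y$. She chooses uniformly from $y\cap A$ if this set is nonempty, and chooses $y$ otherwise. If $A\cap\Y$ is empty, her choice is arbitrary.

Given $R$, group the members $y$ of $R\cap\Y$ by their traces $y\cap R$. Draw a uniformly random set $D'\subseteq D\cap R$. Rank $D'$ first and the group with trace $D'$ next, each in uniformly random order. The size of $D\cap R$ is bounded in probability, so the groups have asymptotically equal shares in $A\cap\Y$. Hence this RUM on $R$ matches $P$ in the limit, and the local distance tends to zero.

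Now pay $1$ if the choice is some $y\in\Y$ with $y\cap A=\emptyset$, pay $-2$ if it is any other member of $\Y$, and pay nothing otherwise. Under $P$ the expected payoff tends to $e^{-5}$. Fix a ranking, and let $D_y$ be the part of $D$ ranked below $y$. The sets $D_y$ form a chain, so there are at most $d+1$ of them. By Hoeffding's inequality, $|y\cap D_y|=|D_y|/2+o(d)$ for all but a fraction $o(1)$ of the $y$, uniformly in the ranking. Given that such a $y$ is the best element of $A\cap\Y$, the expected payoff is $e^{-(10-c)}(3e^{-c/2}-2)+o(1)$, where $c=10|D_y|/d$. The main term is negative for $c\ge1$ and at most $e^{-9}$ for $c<1$. Thus $d_a(P)\ge(e^{-5}-e^{-9})/3-o(1)>1/500$.\qed
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

Up to a small average error, random utility maximization is characterized by a bounded initial segment of the Block--Marschak hierarchy. Our results are asymptotic in $k$, and we have not tried to make the constants small. We do not know the best exponent in Theorem \ref{thm:main}, which lies between $1/4$ and $1$. Nor do we know whether the rate in Theorem \ref{thm:sizes} can be made polynomial.

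It would also be useful to identify all the distributions of menus for which a bounded order suffices. Independent availability and symmetry are each enough, while Proposition \ref{prop:lower}(ii) shows that some condition is required.

\appendix
\section{Proofs}

We use the chain rule for mutual information $I$, and Pinsker's inequality $\TV^2\le\frac12\mathrm{KL}$. We also use Mecke's formula (Last and Penrose, 2017, Theorem 4.1): if $S$ is a Poisson process with finite intensity measure $\lambda$ and $F\ge0$ is measurable, then $\E\sum_{\omega\in S}F(\omega,S)=\int\E F(\omega,S+\omega)\,\lambda(d\omega)$. For a binomial variable $N$, the bounds $\E e^{N}\le e^{2\E N}$ and $\E e^{-N}\le e^{-\E N/2}$ give
\begin{align}\label{eq:tails}
\begin{gathered}
\Pr[N>3\mu]\le e^{-\mu}\ \text{ and }\ \E(N-3\mu)^+\le e^{-\mu}\quad\text{if }\E N\le\mu,\\
\Pr[N\le3\mu]\le e^{-\mu}\quad\text{if }\E N\ge8\mu .
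\end{gathered}
\end{align}

\subsection{Local rankings}\label{app:local}

The definition (\ref{eq:BM}) gives $q_R(x,U)=q_{R+z}(x,U)+q_{R+z}(x,U+z)$ for $z\notin R$. By iteration,
\begin{align}\label{eq:mobius}
P(x,A)=\sum_{U\subseteq R\setminus A}q_R(x,U)\qquad(x\in A\subseteq R),
\end{align}
and these equations determine $q_R$. We also need a truncated form. Let $R=S\cup\{z_1,\dots,z_m\}$ with distinct $z_i\notin S$, and put $R_i=S\cup\{z_1,\dots,z_i\}$. For $x\in S$ and $U_0\subseteq S-x$ with $|U_0|<\ell$, adding the $z_i$ one at a time gives
\begin{align}\label{eq:bonferroni}
q_S(x,U_0)-\sum_{\substack{U\subseteq R,\ |U|<\ell\\U\cap S=U_0}}q_R(x,U)=\sum_{i=1}^m\ \sum_{\substack{z_i\in U\subseteq R_i,\ |U|=\ell\\U\cap S=U_0}}q_{R_i}(x,U).
\end{align}

The next fact is a quantitative form of the flow argument of Fiorini (2004).

\begin{fact}\label{fact:repair}
For every nonempty $R$ there is a random ranking $\sigma_R$ of $R$ whose Block--Marschak polynomials $\hat q_R$ satisfy, for every $j$,
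\[
\sum_{|U|=j}\ \sum_{x\in R\setminus U}|\hat q_R(x,U)-q_R(x,U)|\le2v_j(R).
\]
\end{fact}

\begin{proof}
Put $\nu(U)=\sum_{x\in R\setminus U}q_R(x,U)$, so that $\nu(\emptyset)=1$. For $\emptyset\ne U\subsetneq R$, expanding the identity $\sum_{V\subseteq U}(-1)^{|V|}\sum_xP(x,(R\setminus U)\cup V)=0$ gives $\nu(U)=\sum_{y\in U}q_R(y,U-y)$.

Build $\sigma_R$ from the top. When the set $U$ has been ranked, choose the next element $x$ with probability proportional to $q_R(x,U)^+$, or uniformly if all these numbers vanish. Let $\hat\nu(U)$ be the probability of reaching $U$. Then
\[
\sum_x|\hat q_R(x,U)-q_R(x,U)^+|=\Big|\hat\nu(U)-\sum_xq_R(x,U)^+\Big|\le|\hat\nu(U)-\nu(U)|+\sum_xq_R(x,U)^- .
\]
Write $\delta_j$ for the left side of the claim, with $\delta_{-1}=0$. The second expression for $\nu(U)$, which also holds for $\hat\nu$ and $\hat q_R$, shows that $\sum_{|U|=j}|\hat\nu(U)-\nu(U)|\le\delta_{j-1}$. Hence $\delta_j\le\delta_{j-1}+2\sum_{|U|=j}\sum_xq_R(x,U)^-$, and the claim follows by induction.
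\end{proof}

It is convenient to work with copies of the alternatives. Suppose that $0<a_x<1$, and put $w_x=-\log(1-a_x)$. On $\Omega=X\times[0,1]$, let $\lambda$ be $w_x$ times Lebesgue measure on each $\{x\}\times[0,1]$. We call $(x,u)$ a \emph{copy} of $x$ with label $u$. For a finite set $S\subseteq\Omega$, let $\bar S$ be its projection to $X$. If $S$ is a Poisson process with intensity $t\lambda$, then $\bar S$ has the law of $A_t$.

The \emph{first} copy of $x$ in $S$ is the one with the smallest label. Extend $P$ by setting $P(\omega,S)=P(x,\bar S)$ if $\omega$ is the first copy of $x$ in $S$, and $P(\omega,S)=0$ if $\omega$ is a later copy. Let $\omega$ be a copy of $x$. If $U$ consists of all the copies in $S$ of some set $U_0\subseteq\bar S-x$, together with the copies of $x$ whose labels are smaller than that of $\omega$, then $q_S(\omega,U)=q_{\bar S}(x,U_0)$. For every other $U$ we have $q_S(\omega,U)=0$. Indeed, these values solve (\ref{eq:mobius}). Here $|U_0|\le|U|$, and each pair $(x,U_0)$ occurs at most once for each value of $|U|$. Since polynomials of order zero are nonnegative, we get
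\begin{align}\label{eq:copies}
\sum_{|U|=j}\sum_\omega q_S(\omega,U)^-\le v_k(\bar S)\quad(j\le k),\qquad v_k(S)\le k\,v_k(\bar S).
\end{align}
Identity (\ref{eq:bonferroni}) and Fact \ref{fact:repair} apply to the extension as well.

\subsection{Rounding}\label{app:rounding}

Fix positive integers $T,J,K,L$ such that $T\ge2L+2$ and $1\le\tau\le J$, where $\tau=K/T$. Put $M=TJ$. Let the \emph{blocks} $B_1,\dots,B_M$ be independent Poisson processes with intensity $\lambda/J$, and let $R$ be their union. A union of $J$ blocks projects to a random menu.

Let $\sigma$ be any random ranking of $R$ whose conditional law given the blocks depends only on $R$. The best $K$ points of $R$ are \emph{marked} with their ranks, and we write $Y(\omega)$ for the mark of $\omega$. If $|R|\le K$, all points are marked. Given $(R,\sigma)$, the points are assigned to the blocks independently and uniformly. In particular, the blocks with their marks form an exchangeable sequence.

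Let $A^h=B_1\cup\dots\cup B_h$ for $h\le J$, and $A=A^J$. Let $\omega^*_h$ be the best point of $A^h$ under $\sigma$. Let $G$ be the union of the $(L+1)J$ blocks $B_{J+1},\dots,B_{(L+2)J}$, and let $\xi$ be the list of these blocks with their marks. The \emph{bias} of $\sigma$ is
\[
\eta=\TV\big(\law(\xi,A),\ \law(\xi)\otimes\law(A)\big).
\]

\begin{fact}\label{fact:rounding}
There are a random variable $\theta$ and numbers $m_\theta(\omega,r)\ge0$, for $\omega\in\Omega$ and $1\le r\le K$, which are measurable in $(\theta,\omega)$ and satisfy $\sum_rm_\theta(\omega,r)\le1$ and $\E\int\sum_rm_\theta(\omega,r)\,\lambda(d\omega)\le\tau$, with the following property.

Draw $\theta$ independently of the blocks. Give each $\omega\in A$, independently, the mark $r$ with probability $m_\theta(\omega,r)$, and no mark with the remaining probability. Let $\omega^\circ_h$ be the marked point of $A^h$ with the smallest mark, ties being broken by independent uniform numbers attached to the points. Then, for every $1\le h\le J$ and every measurable $f$ with values in $[0,1]$,
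\[
\E f(\omega_h^*,A^h)\le\E f(\omega_h^\circ,A^h)+\Delta_h,\qquad\Delta_h=6e^{-\tau h/J}+\sqrt{\frac{\tau\log(eM)}{L}}+\frac{2\tau^2}{J}+16\tau\eta .
\]
Here $f$ is taken to be zero when the point in question does not exist.
\end{fact}

\begin{proof}
Let $i$ be uniform on $\{0,\dots,LJ-1\}$ and independent of everything else. Let $\theta$ consist of $i$ and the blocks $B_{2J+1},\dots,B_{2J+i}$ with their marks. Put $\F=(\theta,B_1,\dots,B_J)$.

For $l\le J$, let $Z_l=(\omega_l,r_l)$ be the best marked point of $B_l$ and its mark, with $r_l=\infty$ if there is none. If some $l\le h$ has $r_l$ finite and strictly smaller than $r_{l'}$ for all other $l'\le h$, call $\omega_l$ the \emph{verdict} of $(Z_1,\dots,Z_J)$. Otherwise there is no verdict. The verdict is $\omega^*_h$ unless $A^h$ has no marked point. The probability that $A^h$ is nonempty and has no marked point is at most $(1-h/M)^K\le e^{-\tau h/J}$. We now change the law of the marks in three steps.

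\medskip\noindent\emph{Step 1: independent blocks.} Let $Z_1',\dots,Z_J'$ be conditionally independent given $\F$, with the same conditional marginals as $Z_1,\dots,Z_J$. Compare the two conditional laws of the pair formed by the vector $r=(r_1,\dots,r_J)$ and the verdict. The vector $r$ determines which block gives the verdict. By the chain rule, the expected Kullback--Leibler divergence is therefore at most
\[
\sum_lI(r_l;r_1,\dots,r_{l-1}\mid\F)+\sum_lI(\omega_l;r_{-l}\mid r_l,\F)\le\sum_lI(Z_l;r_{-l}\mid\F)=J\,I(Z_1;r_{-1}\mid\F),
\]
where the subscript $-l$ refers to the blocks among $B_1,\dots,B_J$ other than $B_l$.

Write $\tilde B_l$ for the block $B_l$ with its marks. Then $I(Z_1;r_{-1}\mid\F)\le I(\tilde B_1;r_{-1}\mid\theta,B_{-1})$. By exchangeability and the chain rule, the last quantity equals
\[
\frac1{LJ}\sum_{i=0}^{LJ-1}I\big(\tilde B_{2J+i+1};r_{-1}\mid\tilde B_{2J+1},\dots,\tilde B_{2J+i},B_{-1}\big)\le\frac{H(r_{-1})}{LJ},
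\]
where $H$ is entropy. Each $r_l$ has $K$ possible finite values and is finite with probability at most $K/M$. So $H(r_l)\le(K/M)\log(eM)$ and $H(r_{-1})\le\tau\log(eM)$. By Pinsker's inequality, replacing $Z$ by $Z'$ changes the joint law of $\F$ and the verdict by at most $\sqrt{\tau\log(eM)/L}$.

\medskip\noindent\emph{Step 2: independent points.} For $\omega\in A$, put $p(\omega,r)=\Pr[Y(\omega)=r\mid\theta,A]$. Given $(\theta,A)$, the division of $A$ into blocks is uniform and independent of the marks. So $p$ also gives the conditional marginals of the marks given $\F$. Draw new marks on $A$ independently with these marginals, attach tie-breaking numbers, and let $Z''_l$ be the best marked point of $B_l$ and its mark. Let $N_l$ and $N''_l$ count the old and the new marked points of $B_l$.

Given $\F$, the probability that $Z'_l=(\omega,r)$ is at most $p(\omega,r)$ for finite $r$. The shortfalls sum to $\E[(N_l-1)^+\mid\F]\le\E[\binom{N_l}2\mid\F]$. The same holds for $Z_l''$ with $N_l''$. Hence the conditional laws of $Z'_l$ and $Z_l''$ are within distance $\E[\binom{N_l}2+\binom{N_l''}2\mid\F]$.

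Let $N$ be the number of old marked points of $A$, so that $\sum_{\omega,r}p(\omega,r)=\E[N\mid\theta,A]$. Two given points of $A$ both fall in $B_l$ with probability $J^{-2}$. Therefore
\[
\E\binom{N_l}2\le\frac{\tau^2}{2J^2},\qquad\E\binom{N_l''}2\le\frac{\E N^2}{2J^2}\le\frac{\tau^2}{J^2}.
\]
Summing over $l$, replacing $Z'$ by $Z''$ costs at most $2\tau^2/J$. When $Z''$ has a verdict, it is the best point of $A^h$ under the new marks. As $f\ge0$, we may pass from the verdict to this best point at no cost.

\medskip\noindent\emph{Step 3: removing the dependence on the menu.} Put $\beta=3\tau\eta+e^{-\tau}$. By (\ref{eq:tails}), if $N$ counts the marked points in any $J$ fixed blocks, then
\begin{align}\label{eq:beta}
\E[N\varphi]\le\beta\qquad\text{whenever }0\le\varphi\le1\text{ and }\E\varphi\le\eta .
\end{align}
Let $\Pi$ be the law of $(\theta,A)$, and $\Pi_0$ the product of its marginals. Since $\theta$ is a function of $(i,\xi)$, we have $\TV(\Pi,\Pi_0)\le\eta$. Write the common part of the two measures as $\rho\,\Pi_0$, with $0\le\rho\le1$, and put $p^*=\rho p$.

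First replace $(\Pi,p)$ by $(\Pi_0,p^*)$. Coupling on the common part shows that this changes the joint law of $\theta$, $A$ and the independent marks by at most
\[
\eta+\int(1-\rho)\sum_{\omega,r}p(\omega,r)\ \rho\,d\Pi_0\le\eta+\beta .
\]
The inequality is (\ref{eq:beta}) with $\varphi=(1-\rho)\,d(\rho\Pi_0)/d\Pi$.

Next, making the arguments of $p^*$ explicit, define
\[
m_\theta(\omega,r)=\int p^*(\omega,r\mid\theta,S+\omega)\,\law(A)(dS).
\]
Consider the finite measure $\Gamma$ on quadruples $(\theta,\omega,r,S)$ given by
\[
\int g\,d\Gamma=\int\sum_{\omega\in A}\sum_rp(\omega,r)\,g(\theta,\omega,r,A-\omega)\,d\Pi=\E\sum_{\omega\in A\text{ marked}}g(\theta,\omega,Y(\omega),A-\omega).
\]
Define $\Gamma^*$ by the middle expression with $(\Pi_0,p^*)$ in place of $(\Pi,p)$. Then $\Gamma^*\le\Gamma$, and $\|\Gamma-\Gamma^*\|\le\beta$ by (\ref{eq:beta}), where $\|\cdot\|$ is the total mass of the variation.

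Let $A'=B_{J+1}\cup\dots\cup B_{2J}$. Fix $R$, $\sigma$, $i$, a point $\omega\in R$, and the blocks of all the other points. Then $\omega$ is equally likely to fall in $A$ and in $A'$, and moving it from one to the other does not change $\theta$. Consequently
\[
\int g\,d\Gamma=\E\sum_{\omega\in A'\text{ marked}}g(\theta,\omega,Y(\omega),A).
\]
Let $\mathcal T$ be the linear contraction that replaces a measure by the product of its $(\theta,\omega,r)$-marginal and $\law(A)$. The marked points of $A'$ are determined by $\xi$. So (\ref{eq:beta}), with $\varphi=\TV(\law(A\mid\xi),\law(A))$, gives $\|\Gamma-\mathcal T\Gamma\|\le2\beta$. It follows that $\|\Gamma^*-\mathcal T\Gamma^*\|\le4\beta$.

Take as reference measure the product of $\law(\theta)$, $\lambda$, counting measure and $\law(A)$. By Mecke's formula, $\Gamma^*$ has density $p^*(\omega,r\mid\theta,S+\omega)$. Hence $\mathcal T\Gamma^*$ has density $m_\theta(\omega,r)$. Using Mecke's formula once more,
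\[
\int\sum_{\omega\in A}\sum_r|p^*(\omega,r)-m_\theta(\omega,r)|\,d\Pi_0=\|\Gamma^*-\mathcal T\Gamma^*\|\le4\beta .
\]
So replacing $p^*$ by $m_\theta$ costs at most $4\beta$. The division of $A$ into blocks is uniform and independent throughout this step, whose total cost is $\eta+5\beta\le16\tau\eta+5e^{-\tau}$.

Adding the costs gives $\Delta_h$. Finally, $\E\int\sum_rm_\theta\,d\lambda=\|\Gamma^*\|\le\E N\le\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Both sides of the inequality are continuous in $a$, so we may assume that $0<a_x<1$. Write $V=V_k(P,a)$. In the setting of Section \ref{app:rounding}, let $\sigma$ be the ranking $\sigma_R$ of Fact \ref{fact:repair}. We show that it reproduces $P$ and has a small bias.

\begin{fact}\label{fact:bias}
Suppose that $8K\le k$, so that $T\le k$ as well.
\begin{enumerate}
\item[(a)] If $h=J$, or if $P$ is $k$-regular, then $\E\,\TV\big(\law(\omega_h^*\mid A^h),P(\cdot,A^h)\big)\le3k^2V+e^{-\tau h/J}$.
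\item[(b)] The bias satisfies $\eta\le10k^2V+4e^{-\tau}+\sqrt{6\tau L\log(K+1)/T}$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $S$ be a union of blocks, with intensity $t_0\lambda$. Take $\omega\in S$ and $U_0\subseteq S-\omega$ with $|U_0|<k$. Let $\hat g(\omega,U_0)$ be the probability, given all the blocks, that $\omega$ has rank at most $k$ in $R$ and that $U_0$ is the part of $S$ ranked above it. We claim that, if $t_0\ge1$ or $P$ is $k$-regular,
\begin{align}\label{eq:core}
\E\sum_{\omega,U_0}\big(\hat g(\omega,U_0)-q_S(\omega,U_0)\big)^+\le3k^2V .
\end{align}
The number $\hat g(\omega,U_0)$ is the sum of $\hat q_R(\omega,U)$ over the sets $U$ with $|U|<k$ and $U\cap S=U_0$. Define $g$ in the same way with $q_R$. Fact \ref{fact:repair} and (\ref{eq:copies}) give $\E\sum|\hat g-g|\le2k^2V$.

Realize $S$ and $R$ as the sets $R_{t_0}$ and $R_T$, where $R_t$ consists of the points that have arrived by time $t$ in a Poisson process with intensity $\lambda\otimes dt$. Apply (\ref{eq:bonferroni}) with $\ell=k$, adding the points in order of arrival. This bounds $\sum(g-q_S)^+$ by the sum of $F(z,R_t)$ over the arrivals $(z,t)$ with $t_0<t\le T$, where
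\[
F(z,R_t)=\sum_{U\ni z,\ |U|=k}\ \sum_\omega q_{R_t}(\omega,U)^- .
\]
For $k$-regular $P$ the sum is zero. For $t_0\ge1$, two applications of Mecke's formula and (\ref{eq:copies}) show that its expectation is
\[
\int_{t_0}^T\!\!\int\E F(z,R_t+z)\,\lambda(dz)\,dt=\int_{t_0}^T\frac1t\,\E\sum_{z\in R_t}F(z,R_t)\,dt\le\int_{t_0}^T\frac{kV}t\,dt\le k^2V.
\]
This proves (\ref{eq:core}).

For (a), take $S=A^h$ and $U_0=\emptyset$, so that $q_S(\omega,\emptyset)=P(\omega,S)$. The point $\omega_h^*$ has rank greater than $k$ with probability at most $(1-h/M)^k\le e^{-\tau h/J}$. Together with (\ref{eq:core}), this gives the bound for the law of $\omega_h^*$ given all the blocks. Convexity gives it for the law given $A^h$.

For (b), take $S=G$. Put $\mu=\tau(L+1)\le K/2$ and $j=\lfloor3\mu\rfloor<k$. Let $W$ be the set of the best $j$ points of $G$ under $\sigma$, with $W=G$ if $|G|\le j$. Let $\kappa(\cdot\mid G)$ be the law of the corresponding set under the ranking $\sigma_G$. When $|G|>j$, compare the two laws of the pair formed by the $(j+1)$-th point of $G$ and the set above it. Given all the blocks, their distance is at most
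\begin{multline*}
\sum_{|U_0|=j}\sum_\omega\Big[\big(\hat g(\omega,U_0)-q_G(\omega,U_0)\big)^++|q_G(\omega,U_0)-\hat q_G(\omega,U_0)|\Big]\\
+\Pr[\text{the $(j+1)$-th point of $G$ has rank greater than $k$ in $R$}\mid\text{blocks}].
\end{multline*}
The sum has expectation at most $3k^2V+2kV$. The last event implies that $|R|>k$ and that at most $j$ of the best $k$ points of $R$ lie in $G$. That count is binomial with mean $k(L+1)/T\ge8\mu$, so the event has probability at most $e^{-\tau}$ by (\ref{eq:tails}). Hence we can construct a random set $W^*$ that has conditional law exactly $\kappa(\cdot\mid G)$ given all the blocks, with $\Pr[W^*\ne W]\le5k^2V+e^{-\tau}$.

Let $Y^*$ be the restriction of the marks to $W^*$, and let $\xi^*$ be obtained from $\xi$ by erasing the marks outside $W^*$. By (\ref{eq:tails}), $G$ has more than $j$ marked points with probability at most $e^{-\tau}$. Otherwise all of them lie in $W$. Thus $\Pr[\xi^*\neq\xi]\le5k^2V+2e^{-\tau}$.

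Let $\zeta$ consist of $W^*$ and the unmarked blocks that make up $G$. Divide the remaining blocks into $T-L-1\ge T/2$ groups of $J$ blocks, with unions $A_{(1)},A_{(2)},\dots$. These unions are independent of each other and of $\zeta$. Given $\zeta$, the variable $Y^*$ takes at most $(K+1)^j$ values. Therefore
\begin{align}\label{eq:info}
\sum_\gamma I\big((\zeta,Y^*);A_{(\gamma)}\big)\le I\big(Y^*;A_{(1)},A_{(2)},\dots\mid\zeta\big)\le H(Y^*\mid\zeta)\le j\log(K+1).
\end{align}
By Pinsker's inequality, for some $\gamma$ the law of $(\xi^*,A_{(\gamma)})$ is within $\sqrt{j\log(K+1)/T}$ of the product of its marginals. Passing from $\xi^*$ to $\xi$ costs at most $2\Pr[\xi^*\ne\xi]$. Since $(\xi,A_{(\gamma)})$ has the law of $(\xi,A)$ and $j\le6\tau L$, part (b) follows.
\end{proof}

The theorem is trivial for bounded $k$, so let $k$ be large. Choose
\[
K=\lfloor k/8\rfloor,\qquad J=T=\lfloor K/\log k\rfloor,\qquad L=\lfloor\sqrt T\rfloor .
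\]
Then $\log k\le\tau\le2\log k$, and Fact \ref{fact:bias}(b) gives
\begin{align}\label{eq:Delta}
\Delta_J\le C(\log k)^2\,T^{-1/4}+Ck^2(\log k)V\le C(\log k)^3k^{-1/4}+Ck^3V .
\end{align}

It remains to turn $m_\theta$ into a RUM on $X$. For each $x$, independently, draw a \emph{representative} with the law of the first copy of $x$ in $A$, conditional on there being one. Draw $\theta$ independently, and mark the representatives as in Fact \ref{fact:rounding}. List the marked alternatives by increasing mark, with the same rule for ties, and put the other alternatives after them in a fixed order. Let $Q$ be the resulting RUM.

Given $\bar A$, the first copies in $A$ have the joint law of the representatives of the members of $\bar A$. If $\omega^\circ_J$ is a first copy, then it is also the best of the first copies. Hence
\begin{align}\label{eq:rep}
\Pr[\omega_J^\circ\text{ is the first copy of }x\mid\bar A]\le Q(x,\bar A).
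\end{align}
Let $\chi(x,\bar S)$ be the indicator that $P(x,\bar S)>Q(x,\bar S)$. Put $f(\omega,S)=\chi(x,\bar S)$ if $\omega$ is the first copy of $x$ in $S$, and $f(\omega,S)=0$ for later copies. By Fact \ref{fact:bias}(a), Fact \ref{fact:rounding} and (\ref{eq:rep}),
\[
\E\sum_xP(x,\bar A)\chi(x,\bar A)-3k^2V-e^{-\tau}\le\E f(\omega^*_J,A)\le\E\sum_xQ(x,\bar A)\chi(x,\bar A)+\Delta_J .
\]
Thus $d_a(P,Q)\le\Delta_J+3k^2V+e^{-\tau}$, and (\ref{eq:Delta}) completes the proof.

\subsection{Proof of Proposition \ref{prop:lower}}

(i) Choose signs $\varepsilon_{xy}=-\varepsilon_{yx}\in\{-1,1\}$, and put $\gamma=1/(2k+1)$. For $|A|=m$, define
\[
P(x,A)=\frac1m+\frac{\gamma}{m(m+1)}\sum_{y\in A-x}\varepsilon_{xy}.
\]
These numbers sum to one over $x\in A$. They are the first-order Taylor polynomials in $\gamma$ of $\int_0^1\prod_{y\in A-x}(1-t)(1+\gamma t\varepsilon_{xy})\,dt$. Apply (\ref{eq:BM}) to this product and keep the terms of degree at most one in $\gamma$. For $|U|=j$ and $|R\setminus U|=m$, this gives
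\[
q_R(x,U)=\int_0^1t^j(1-t)^{m-1}\Big[1-\gamma(1-t)\sum_{y\in U}\varepsilon_{xy}+\gamma t\sum_{y\in(R\setminus U)-x}\varepsilon_{xy}\Big]dt .
\]
Under the probability density proportional to $t^j(1-t)^{m-1}$, the mean of $t$ is $(j+1)/(j+m+1)$. So the bracket has mean at least $1-\gamma(2j+1)$, which is nonnegative for $j\le k$. Thus $P$ is a $k$-regular stochastic choice function.

On pairs, $P(x,\{x,y\})=1/2+\gamma\varepsilon_{xy}/6$. As in Erd\H os and Moon (1965), choose the signs at random. By Hoeffding's inequality and a union bound over the $n!$ rankings, they can be chosen so that $\sum_{x\succ y}\varepsilon_{xy}\le o(n^2)$ uniformly over all rankings $\succ$. For every RUM $Q$, the average of $\varepsilon_{xy}(Q(x,\{x,y\})-1/2)$ over pairs is then at most $o(1)$. So the average distance between $P$ and $Q$ on pairs is at least $\gamma/6-o(1)$. When $a_x=2/n$, the menu is a pair with probability tending to $2e^{-2}$. Hence $d_a(P)\ge\gamma/25\ge1/(75k)$ for large $n$.

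\medskip
(ii) We use the following consequence of the theorem of Grigoriev (2001) and Schoenebeck (2008). There is $\alpha>0$ such that, for all large $N$, there is a system of linear equations modulo $2$ in $N$ variables, with three variables in each equation, that has two properties. First, every assignment violates at least a third of the equations. Second, each set of at most $m=\lfloor\alpha N\rfloor$ variables carries a probability distribution on assignments that satisfy all the equations within the set, and these distributions are consistent under marginalization.

Let $X$ consist of the $2N$ literals and one more alternative $o$. For $|A|\le m$, define $P_0(\cdot,A)$ as follows. Draw an assignment of the variables that occur in $A$. Rank the true literals first, then $o$, then the false literals, using a fixed order within each class, and choose the best element of $A$. By consistency, all Block--Marschak polynomials of $P_0$ with $|R|\le m$ are nonnegative. Extend $P_0$ arbitrarily to larger menus. For $1\le k\le m/400$, put
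\[
g(s)=\big((1-s/m)^+\big)^k,\qquad P(x,A)=g(|A|)\,P_0(x,A)+\frac{1-g(|A|)}{|A|}.
\]

We check that $P$ is $k$-regular. Write $D_UF(A)=\sum_{V\subseteq U}(-1)^{|V|}F(A\cup V)$ for $U$ disjoint from $A$. For $c>0$, the finite differences of $s\mapsto((1-cs)^+)^l$ alternate in sign up to order $l+1$. This applies to $g$. It also applies, up to order $k$, to
\[
\frac{1-g(s)}s=\frac km\int_0^1\big((1-us/m)^+\big)^{k-1}du .
\]
For the product term, with $F_1(A)=g(|A|)$ and $F_2(A)=P_0(x,A)$, we use Leibniz's rule
\[
D_U(F_1F_2)(A)=\sum_{V\subseteq U}D_{U\setminus V}F_1(A\cup V)\,D_VF_2(A).
\]
Terms with $|A\cup V|\ge m$ vanish, and for $|U|\le k$ both factors of every other term are nonnegative. So $P$ is $k$-regular.

Let $Q$ be a RUM, and let $\delta$ be its largest distance from $P_0$ on a menu with at most four elements. Let $O$ be the random set of literals that $Q$ ranks above $o$. For each variable $z$, inclusion and exclusion give
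\[
\Pr[z,\neg z\in O]=1-Q(o,\{o,z\})-Q(o,\{o,\neg z\})+Q(o,\{o,z,\neg z\})\le3\delta,
\]
since the same expression vanishes for $P_0$. Each equation is a conjunction of four clauses with three literals. The function $P_0$ never chooses $o$ from the menu formed by $o$ and such a clause, so $O$ misses the clause with probability at most $\delta$.

Declare $z$ true when $z\in O$. If an equation is violated, then either $O$ misses one of its four clauses, or $O$ contains both literals of one of its three variables. This has probability at most $13\delta$, so $\delta\ge1/39$. On these menus $P$ is within $1-g(4)\le4k/m\le1/100$ of $P_0$. Since $1/39-1/100>1/100$, the claim holds with $c=\alpha/1000$.

\subsection{Proof of Theorem \ref{thm:sizes}}\label{app:sizes}

We may assume that $k$ is large. By Falmagne's theorem we may also assume that $n>k$. Put $\Lambda=k^{1/20}$.

A \emph{list} is a random sequence of distinct alternatives. Given a list, let $Q^\circ(x,A)$ be the probability that $x$ is the first listed member of $A$. Let $\delta(s)$ be the average of $\sum_x(P(x,A)-Q^\circ(x,A))^+$ over the menus of size $s$, with $\delta(0)=0$. We first show that
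\begin{align}\label{eq:lip}
|\delta(s)-\delta(s')|\le4|s-s'|/s\qquad(s\ge1,\ s'\ge0).
\end{align}
This is clear if $s'=0$. Otherwise take uniformly random nested menus $A\subseteq A'$ of the two sizes. For $F=P$, by regularity, and for $F=Q^\circ$, by construction, the $\ell_1$ distance between $F(\cdot,A)$ and $F(\cdot,A')$ is at most $2\sum_{x\in A'\setminus A}F(x,A')$. This has expectation at most $2(1-|A|/|A'|)$, which gives (\ref{eq:lip}).

\begin{fact}\label{fact:window}
For each integer $1\le b\le n$ there is a list of expected length at most $4n(\log k)/b$ such that $\delta(s)\le C\Lambda^{-1/2}$ whenever $b\le s\le\min\{\Lambda b,n\}$.
\end{fact}

\begin{proof}
Suppose first that $b\ge n/\Lambda^2$. List the best $\ell=\lceil(n/b)\log k\rceil\le k$ alternatives of $\sigma_X$. By Fact \ref{fact:repair} and (\ref{eq:bonferroni}),
\begin{align}\label{eq:toplist}
Q^\circ(x,A)=\sum_{U\cap A=\emptyset,\ |U|<\ell}q_X(x,U)\le P(x,A).
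\end{align}
So $\delta(s)$ is the probability that a random menu of size $s$ misses the list. For $s\ge b$ this is at most $(1-s/n)^\ell\le1/k$.

Now suppose that $b<n/\Lambda^2$. Give every alternative the intensity $w=2\Lambda b/n\le2/\Lambda$. Apply Facts \ref{fact:rounding} and \ref{fact:bias}, with $V=0$ and
\[
K=\lfloor k/8\rfloor,\qquad J=T=\lfloor K/(4\Lambda\log k)\rfloor,\qquad L=\lfloor\sqrt T\rfloor .
\]
Then $4\Lambda\log k\le\tau\le8\Lambda\log k$. For $h\ge J/(4\Lambda)$ we get $e^{-\tau h/J}\le1/k$ and
\[
\Delta_h\le C\tau^{7/4}(\log k)^{1/2}k^{-1/4}\le C/\Lambda .
\]
Give each alternative a representative with an independent uniform label, mark the representatives using $m_\theta$, and list the marked alternatives by increasing mark. The expected length of the list is at most $\tau/w\le4n(\log k)/b$.

Given $\bar A^h$, choosing a uniformly random copy in $A^h$ of each of its members produces independent representatives with uniform labels. So, given $\bar A^h$, the probability that $\omega^\circ_h$ is the only copy of $x$ in $A^h$ is at most $Q^\circ(x,\bar A^h)$. Also given $\bar A^h$, each of its members has more than one copy with probability at most $w$. Let $f(\omega,S)$ be the indicator that $\omega$ is the only copy in $S$ of some $x$ with $P(x,\bar S)>Q^\circ(x,\bar S)$. Arguing as at the end of Section \ref{app:main}, we obtain
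\begin{align}\label{eq:binom}
\E\,\delta(|\bar A^h|)\le\Delta_h+e^{-\tau h/J}+w\le C/\Lambda\qquad\text{for }J/(4\Lambda)\le h\le J.
\end{align}

The size $|\bar A^h|$ is binomial with parameters $n$ and $\alpha_h=1-e^{-wh/J}$. Given $b\le s\le\Lambda b$, let $h$ be the largest index with $n\alpha_h\le s$. We have $\alpha_J>w/2\ge s/n$, and consecutive values of $\alpha_h$ differ by at most $w/J$. Hence
\[
s-\frac s{2\Lambda}\le s-\frac{2\Lambda b}J\le n\alpha_h\le s,\qquad\frac hJ\ge\frac{\alpha_h}w\ge\frac1{2\Lambda}-\frac1J\ge\frac1{4\Lambda}.
\]
If $s>\Lambda$, then $\E\big||\bar A^h|-s\big|\le\sqrt s+s/(2\Lambda)$, and (\ref{eq:lip}) and (\ref{eq:binom}) give $\delta(s)\le C\Lambda^{-1/2}$.

If $s\le\Lambda$, then $n\alpha_h\ge s-1/2$. A binomial variable with mean $s$ has mode $s$, so by Chebyshev's inequality it equals $s$ with probability at least $1/(C\sqrt s)$. Lowering the mean to $n\alpha_h$ multiplies this probability by at least $(1-1/(2s))^s\ge1/2$. Now (\ref{eq:binom}) gives $\delta(s)\le C\sqrt s/\Lambda\le C\Lambda^{-1/2}$.
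\end{proof}

We combine these lists. Put $g=(\log k)^2$, draw $u$ uniformly from $[0,1]$, and let $b_i=(\Lambda g)^{i+u}$ for integers $i$. For each $i$ with $1/\Lambda\le b_i\le n$, take the list of Fact \ref{fact:window} for $b=\lceil b_i\rceil$. Concatenate the lists in decreasing order of $i$, delete repetitions, and complete the result to a ranking of $X$. Let $Q$ be the resulting RUM.

Fix a size $s$. With probability $1-\log g/\log(\Lambda g)$ there is an $i$ such that $b_i\le s\le\Lambda b_i$. Condition on such a value of $u$. The lists that precede the $i$-th have total expected length at most $8n(\log k)/b_{i+1}$. A uniformly random menu of size $s$ meets them with probability at most $8s(\log k)/b_{i+1}\le8/\log k$. If it does not meet them, its first member in the $i$-th list, when there is one, is chosen. So the conditional average distance from $P$ is at most $C\Lambda^{-1/2}+8/\log k$. By convexity, the average distance between $P$ and $Q$ on menus of size $s$ is at most
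\[
C\Lambda^{-1/2}+\frac8{\log k}+\frac{\log g}{\log(\Lambda g)}\le C\,\frac{\log\log k}{\log k}.
\]

\subsection{Proof of Proposition \ref{prop:l1}}

(i) Let $Q$ be the RUM given by $\sigma_X$. A pair $(x,U)$ with $|U|=j$ occurs in (\ref{eq:mobius}) for $2^{n-j-1}$ menus. By Fact \ref{fact:repair},
\[
\|P-Q\|_1\le\sum_j2^{n-j}v_j(X)\le2\sum_{x,U}2^{n-|U|}q_X(x,U)^- .
\]

(ii) If $k\ge n-1$, part (i) gives $\epsilon(P)=0$. Otherwise use (\ref{eq:toplist}) with $\ell=k$. It shows that the distance between $P$ and $Q$ at a menu is at most the probability that the menu misses the best $k$ alternatives of $\sigma_X$. For a uniformly random menu this probability is $2^{-k}$.

(iii) Polynomials of order zero are nonnegative, so (i) gives $H_n\le2^n$. For the lower bound let $X=\{1,\dots,n\}$. Fix a stochastic choice function $P_0$ on $\{1,2,3\}$ with $P_0(1,\{1,2,3\})=1$ and $P_0(1,\{1,2\})=0$. Let $P$ choose according to $P_0$ from $A\cap\{1,2,3\}$ if this set is nonempty, and choose $\min A$ otherwise. The negative polynomials $q_X(x,U)$ of $P$ are just those of $P_0$, so their sum is bounded independently of $n$. Every RUM $Q$ satisfies $Q(1,\{1,2\}\cup B)\ge Q(1,\{1,2,3\}\cup B)$ for each $B\subseteq\{4,\dots,n\}$. Hence $\epsilon(P)\ge2^{n-3}$.

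\subsection{Proof of Theorem \ref{thm:local}}

The first inequality follows by restricting an optimal RUM to $R$. For the second we may assume, by continuity, that $0<a_x<1$. We may also assume that $T/\log(s+2)$ exceeds a large absolute constant, since the bound is trivial otherwise. In the setting of Section \ref{app:rounding}, choose
\[
J=T,\qquad K=\lceil T\log T\rceil,\qquad L=\big\lfloor\sqrt{T/\log(s+2)}\big\rfloor .
\]
Draw a ranking of $\bar R$ from a RUM $Q_{\bar R}$ that attains the minimum in the definition of the local distance. Obtain $\sigma$ by replacing each alternative with its copies in increasing order of label.

We bound the bias as in Fact \ref{fact:bias}(b), with $j=\lfloor3\tau(L+1)\rfloor$ and without the set $W^*$. Let $\zeta$ consist of the unmarked blocks that make up $G$. Let $Y^*$ record the marks on $G$ if there are at most $j$ of them, and record no marks otherwise. The second case has probability at most $e^{-\tau}$. Copies are ranked by label, so $Y^*$ is determined, given $\zeta$, by at most $j$ pairs each consisting of an alternative in $\bar G$ and a rank. By Jensen's inequality,
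\[
H(Y^*\mid\zeta)\le j\,\E\log(K|\bar G|+1)\le j\log(KTs+1).
\]
Using this bound in (\ref{eq:info}) gives $\eta\le2e^{-\tau}+\sqrt{6\tau L\log(KTs+1)/T}$. Since $\tau\le2\log T$ and $\log(KTs+1)\le C\log T\log(s+2)$, it follows that
\[
\Delta_J\le C(\log T)^2\Big(\frac{\log(s+2)}T\Big)^{1/4}.
\]

Define $Q$ and $f$ as at the end of Section \ref{app:main}, now with $\chi(x,\bar S)=0$ for $\bar S\notin\D$. The point $\omega^*_J$ is always a first copy. Given $(\bar A,\bar R)$, it is a copy of $x$ with probability $Q_{\bar R}(x,\bar A)$. By Fact \ref{fact:rounding} and (\ref{eq:rep}),
\[
\E\sum_xP(x,\bar A)\chi(x,\bar A)-d^{\D}_{a,T}(P)\le\E f(\omega_J^*,A)\le\E\sum_xQ(x,\bar A)\chi(x,\bar A)+\Delta_J .
\]
Therefore $d^{\D}_a(P)\le d^{\D}_{a,T}(P)+\Delta_J$.

\section*{References}

\refitem Alon, N., Fernandez de la Vega, W., Kannan, R., Karpinski, M. (2003). Random sampling and approximation of MAX-CSPs. \textit{Journal of Computer and System Sciences}, 67, 212--243.

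\refitem Barak, B., Raghavendra, P., Steurer, D. (2011). Rounding semidefinite programming hierarchies via global correlation. \textit{Proceedings of FOCS}; arXiv:1104.4680.

\refitem Barber\'a, S., Pattanaik, P.\ K. (1986). Falmagne and the rationalizability of stochastic choices in terms of random orderings. \textit{Econometrica}, 54, 707--715.

\refitem Bernasconi, M., Castiglioni, M., Celli, A., Farina, G., Malavolta, G. (2026). A subsampling theorem for constraint satisfaction problems with large arity. arXiv:2608.00203.

\refitem Block, H.\ D., Marschak, J. (1960). Random orderings and stochastic theories of responses. In I.\ Olkin et al.\ (eds.), \textit{Contributions to Probability and Statistics}, Stanford University Press, 97--132.

\refitem Chambers, C.\ P., Echenique, F. (2025). Decision theory and the ``almost implies near'' phenomenon. arXiv:2502.07126.

\refitem Chang, H., Saito, K., Zhu, M. (2026). Alternative computational formulations for testing discrete-choice random utility models: half-space and network-flow formulations. arXiv:2611.19177.

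\refitem Chierichetti, F., Giacchini, M., Kumar, R., Panconesi, A., Tomkins, A. (2023). Approximating a RUM from distributions on $k$-slates. \textit{Proceedings of AISTATS}; arXiv:2305.13283.

\refitem Erd\H os, P., Moon, J.\ W. (1965). On sets of consistent arcs in a tournament. \textit{Canadian Mathematical Bulletin}, 8, 269--271.

\refitem Falmagne, J.\ C. (1978). A representation theorem for finite random scale systems. \textit{Journal of Mathematical Psychology}, 18, 52--72.

\refitem Fiorini, S. (2004). A short proof of a theorem of Falmagne. \textit{Journal of Mathematical Psychology}, 48, 80--82.

\refitem Grigoriev, D. (2001). Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \textit{Theoretical Computer Science}, 259, 613--622.

\refitem Hoffman, A.\ J. (1952). On approximate solutions of systems of linear inequalities. \textit{Journal of Research of the National Bureau of Standards}, 49, 263--265.

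\refitem Last, G., Penrose, M. (2017). \textit{Lectures on the Poisson Process}, Cambridge University Press.

\refitem Manurangsi, P., Raghavendra, P. (2017). A birthday repetition theorem and complexity of approximating dense CSPs. \textit{Proceedings of ICALP}; arXiv:1607.02986.

\refitem McClellon, M. (2015). Non-additive random utility functions. Working paper, Harvard University.

\refitem McFadden, D., Richter, M.\ K. (1990). Stochastic rationality and revealed stochastic preference. In J.\ Chipman, D.\ McFadden, M.\ K.\ Richter (eds.), \textit{Preferences, Uncertainty, and Optimality}, Westview Press, 161--186.

\refitem Nascimento, L. (2024). Bounded arbitrage and nearly rational behavior. \textit{Economic Theory}, doi:10.1007/s00199-023-01515-y; arXiv:2212.02680.

\refitem Raghavendra, P., Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. \textit{Proceedings of SODA}.

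\refitem Schoenebeck, G. (2008). Linear level Lasserre lower bounds for certain $k$-CSPs. \textit{Proceedings of FOCS}.

\refitem Turansick, C. (2025). An alternative approach for nonparametric analysis of random utility models. \textit{Journal of Economic Theory}, 226, 105998.

\refitem Yoshida, Y., Zhou, Y. (2014). Approximation schemes via Sherali--Adams hierarchy for dense constraint satisfaction problems and assignment problems. \textit{Proceedings of ITCS}.

\end{document}
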